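# Control and stability with unbounded damping: a short proof, and the threshold for backward uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinhenz and Wang proved that, for the equation $u''+Q^*Qu'+Pu=0$ with unbounded damping, control estimates for $(P,Q)$ imply resolvent estimates for the damped generator, and conversely. We prove this theorem at full strength from one scalar inequality and one substitution in each direction. We also prove their dilation theorem with a single spectral cut. Their remaining theorem, backward uniqueness for every $Q\in\mathcal L(H_{1/4},Y)$, is false as stated. We give explicit counterexamples and prove a replacement with a sharp constant.

## 1. Setting and results

Let $H,Y$ be complex Hilbert spaces and let $P\ge0$ be self-adjoint on $H$. Put $\Lambda=1+P$, and let $H_s$ be the associated scale of spaces, with norms $\|u\|_s=\|\Lambda^su\|$. Fix $\gamma\in[0,\frac12]$ and $Q\in\mathcal L(H_\gamma,Y)$. Then $Q^*\in\mathcal L(Y,H_{-\gamma})$, and we write $B=Q^*Q$. The generator of $u''+Bu'+Pu=0$ on $\mathcal H=H_{1/2}\times H$ is
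$$
\mathcal A(u,v)=(v,-Pu-Bv),\qquad 
\mathcal D=\{(u,v)\in H_{1/2}\times H_{1/2}:Pu+Bv\in H\}.
$$
For real $\lambda$ and $w\in H_{1/2}$, set
$$
\ell=(1+\lambda^2)^{1/2},\qquad R(w)=\ell^{-1}\|(P-\lambda^2)w\|_{-\gamma}+\|Qw\|.
$$
Since $P-\lambda^2=\Lambda-\ell^2$, the quantity $R(w)$ is finite exactly when $w\in H_{1-\gamma}$. Constants implicit in $\lesssim$ do not depend on the spectral parameter or on the vectors involved.

### The main theorem

The following is Theorem 2 of Kleinhenz and Wang [KW], which they call their main theorem [KW, §2.1]. Our $w$ is their $\Lambda^\mu u$.

**Theorem A (control and stability).** *Let $\lambda_0\ge0$, and let the functions $M,m,K$ be bounded below by a positive constant.*

*(a) Let $\mu\ge0$ and $N>0$. Suppose that for all $\lambda\ge\lambda_0$ and $w\in H_{1-\gamma}$,*
$$
\|w\|_{-\mu}\le M(\lambda)\ell^{-1}\|(P-\lambda^2)w\|_{-\gamma}+m(\lambda)\|Qw\|+C_0\|w\|_{-\mu-N}.\tag{1}
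$$
*Then for real $\lambda$ with $|\lambda|$ large, $\mathcal A+i\lambda$ is invertible and*
$$
\|(\mathcal A+i\lambda)^{-1}\|_{\mathcal L(\mathcal H)}\lesssim|\lambda|^{4\mu}\big(M(|\lambda|)^2+m(|\lambda|)^2\big).
$$

*(b) Suppose that $\|(\mathcal A+i\lambda)^{-1}\|_{\mathcal L(\mathcal H)}\le K(|\lambda|)$ for real $\lambda$ with $|\lambda|\ge\lambda_0$. Let $0\le\mu\le\frac12+\gamma$. Then for all $\lambda\ge\lambda_0$ and $w\in H_{1/2}$,*
$$
\|w\|_{-\mu}\lesssim\ell^{2(\gamma-\mu)}K(\lambda)R(w).
$$

### Previous work

For bounded damping, results of type (a) are due to Anantharaman and Léautaud [AL]; see also Laurent and Léautaud [LL, §2.2]. One treats the damping as a remainder and controls it by the dissipation identity. We use this standard idea too. For unbounded damping, Chill, Paunonen, Seifert, Stahn and Tomilov [CPSST], and later Paunonen, Seifert and Vanspranghe [PSV, §7], obtain resolvent bounds from different hypotheses: non-uniform Hautus tests together with transfer-function bounds.

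The only proof of Theorem A known to me is that of [KW, §§3.1–3.4]. It passes to the quadratic pencil $P-i\lambda B-\lambda^2$ and proves, using duality, that bounds on its inverse are equivalent to bounds on $(\mathcal A+i\lambda)^{-1}$. It then runs three iterations along the scale $H_s$, each followed by an interpolation.

### What is new

**A direct proof of Theorem A (§2).** One scalar inequality replaces all the iterations and interpolations. Two explicit substitutions, (5) and (8), connect $R$ directly to $\mathcal A$, so the equivalence with the pencil and its duality argument disappear. The only tools are the spectral theorem, the Lax–Milgram lemma and a Neumann series. The assumption in [KW] that $P$ has compact resolvent is not needed.

**A short proof of the dilation theorem (§3).** We prove Theorem 3 of [KW] with one spectral cut, in place of four regimes with subcases. One exponent improves.

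**A correction to the backward uniqueness theorem (§4).** Theorem 1 of [KW] asserts that $e^{t\mathcal A}$ is injective whenever $Q\in\mathcal L(H_{1/4},Y)$. This statement is false, so it has no proof at the stated strength. We show that it holds when $\|Q\|_{\mathcal L(H_{1/4},Y)}<\sqrt2$, and that $\sqrt2$ cannot be increased. Theorems 2 and 3 of [KW] do not depend on it.

## 2. Proof of Theorem A

**Lemma.** *Let $r\le0$, $0\le\theta\le1$ and $s+\gamma\le\theta$. For all real $\lambda$ and $w\in H_{1-\gamma}$,*
$$
\|w\|_s\lesssim\ell^{2(s-r)}\|w\|_r+\ell^{2\theta-1}R(w).
$$

*Proof.* Let $x\ge1$. If $\frac12\le x/\ell^2\le2$, then $x^s\lesssim\ell^{2(s-r)}x^r$. Otherwise
$$
2|x-\ell^2|\ge\max(x,\ell^2)\ge x^\theta\ell^{2-2\theta}\ge x^{s+\gamma}\ell^{2-2\theta}.
$$
In both cases $x^s\lesssim\ell^{2(s-r)}x^r+\ell^{2\theta-2}x^{-\gamma}|x-\ell^2|$. Apply the spectral theorem to $\Lambda$. ∎

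### Part (a)

**Step 1: rewrite the hypothesis.** Put $S=\ell^{2\mu}(M(|\lambda|)+m(|\lambda|))$, so that $S\gtrsim1$. The lemma with $(s,r,\theta)=(-\mu-N,-\mu,\frac12)$ gives
$$
\|w\|_{-\mu-N}\lesssim\ell^{-2N}\|w\|_{-\mu}+R(w).
$$
For large $|\lambda|$ we can therefore absorb the last term of (1), and obtain $\ell^{2\mu}\|w\|_{-\mu}\lesssim SR(w)$. The lemma with $(s,r,\theta)=(0,-\mu,\frac12)$ and $(\frac12,-\mu,1)$ now gives
$$
\|w\|+\ell^{-1}\|w\|_{1/2}\lesssim S\,R(w),\qquad w\in H_{1-\gamma}.\tag{2}
$$

**Step 2: apply it to the right vector.** Let $U=(u,v)\in\mathcal D$ and $F=(f,g)=(\mathcal A+i\lambda)U$, that is,
$$
f=v+i\lambda u,\qquad g=-Pu-Bv+i\lambda v.\tag{3}
$$
Substituting (3) verifies the dissipation identity
$$
\|Qv\|^2=-\operatorname{Re}\big(\langle P^{1/2}f,P^{1/2}u\rangle+\langle g,v\rangle\big)\le\|F\|\|U\|.\tag{4}
$$
Let $\Pi=\mathbf 1_{[0,\lambda^2]}(P)$ and define
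$$
w=\Pi f-i\lambda u=v-(1-\Pi)f.\tag{5}
$$
Compute $Pw$ from the first expression and $\lambda^2w$ from the second. By (3),
$$
(P-\lambda^2)w=\min(P,\lambda^2)f+i\lambda(g+Q^*Qv).\tag{6}
$$
Since $\min(p,\lambda^2)\le|\lambda|p^{1/2}$ for $p\ge0$, the right side of (6) has $H_{-\gamma}$-norm $\lesssim\ell(\|F\|+\|Qv\|)$. Also $\|Qw\|\lesssim\|Qv\|+\|f\|_{1/2}$ by (5). Hence $w\in H_{1-\gamma}$ and
$$
R(w)\lesssim\|F\|+\|Qv\|.
$$
Recover $u$ and $v$ from (5), and use (2) and (4):
$$
\|U\|\lesssim\|F\|+\|w\|+\ell^{-1}\|w\|_{1/2}
\lesssim S\big(\|F\|+\|F\|^{1/2}\|U\|^{1/2}\big).
$$
Young's inequality gives the required bound,
$$
\|U\|\le CS^2\|(\mathcal A+i\lambda)U\|.\tag{7}
$$

**Step 3: invertibility.** For $\operatorname{Re}z>0$, the equation $(z-\mathcal A)(u,v)=(f,g)$ is equivalent to
$$
v=zu-f,\qquad (z+B+z^{-1}P)u=z^{-1}\big(g+(z+B)f\big)\in H_{-1/2}.
$$
The operator $z+B+z^{-1}P$ is coercive on $H_{1/2}$. By Lax–Milgram, $z-\mathcal A$ is boundedly invertible. In particular $\mathcal A+i\lambda-\varepsilon$ is invertible for $\varepsilon=(3CS^2)^{-1}$, and by (7) its inverse has norm at most $1/(2\varepsilon)$. A Neumann series then inverts $\mathcal A+i\lambda$, and (7) bounds the inverse. ∎

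### Part (b)

We may assume $w\in H_{1-\gamma}$, since otherwise $R(w)=\infty$. Put
$$
h=(P-\lambda^2-i\lambda B)w,\qquad k=(P+\ell^2)^{-1}h,\qquad U=(w-k,\,-i\lambda w).\tag{8}
$$
Then $\|h\|_{-\gamma}\lesssim\ell R(w)$. Since $P+\ell^2$ dominates both $\Lambda$ and $\ell^2$,
$$
\|k\|_{1/2}+\ell\|k\|\le2\|(P+\ell^2)^{-1/2}h\|\le2\ell^{2\gamma-1}\|h\|_{-\gamma}\lesssim\ell^{2\gamma}R(w).
$$
Moreover $P(w-k)-i\lambda Bw=\lambda^2w+\ell^2k\in H$. Thus $U\in\mathcal D$ and
$$
(\mathcal A+i\lambda)U=-(i\lambda k,\ \ell^2k).
$$
The resolvent bound gives
$$
\ell\|w\|\le\|w\|+\lambda\|w\|\le\|k\|+2\|U\|\lesssim\ell^{1+2\gamma}K(\lambda)R(w).
$$
Finally, the lemma with $(s,r,\theta)=(-\mu,0,\frac12+\gamma-\mu)$ yields
$$
\|w\|_{-\mu}\lesssim\ell^{-2\mu}\|w\|+\ell^{2(\gamma-\mu)}R(w)\lesssim\ell^{2(\gamma-\mu)}K(\lambda)R(w).
$$
This completes the proof of Theorem A. ∎

**Why (5) works.** The obvious choices of $w$ are $v$ and $-i\lambda u$. The first puts $Pf$ on the right of (6), which need not lie in $H_{-\gamma}$. The second puts $\lambda^2f$ there, which is too large by a factor $|\lambda|$. The vector (5) equals $\Pi v+(1-\Pi)(-i\lambda u)$, so it makes the better choice at each frequency.

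## 3. Dilation

**Theorem B.** *Let $\mu\ge0$ and $N>0$, let $M,m$ be as above, and let $e\ge0$. Suppose that for $\sigma>\lambda_0$ and $w\in H_{1-\gamma}$,*
$$
\|w\|_{-\mu}\le M(\sigma)\sigma^{-1}\|(P-\sigma^2)w\|_{-\gamma}+m(\sigma)\|Qw\|+e(\sigma)\|w\|_{-\mu-N}.
$$
*Let $\alpha>0$ with $\alpha\ge2\gamma$. Then for $\sigma>\max(1,\lambda_0)$ and $w\in H_{\alpha-\gamma}$,*
$$
\begin{aligned}
\|w\|_{-\mu}\le{}&C\big(M(\sigma)\sigma^{1-2\alpha}+m(\sigma)\sigma^{4\gamma-2\alpha}\big)\|(P^\alpha-\sigma^{2\alpha})w\|_{-\gamma}\\
&+m(\sigma)\|Qw\|+e(\sigma)\|w\|_{-\mu-N}.
\end{aligned}
$$

*Proof.* Write $w=w_0+w_1$ with $w_0=\mathbf 1_{[0,2\sigma^2]}(P)w$, and put $D=\|(P^\alpha-\sigma^{2\alpha})w\|_{-\gamma}$. We have $|x-1|\lesssim|x^\alpha-1|$ for $0\le x\le2$, and $x^{2\gamma}\lesssim x^\alpha-1$ for $x>2$. The spectral theorem for $P/\sigma^2$ therefore gives
$$
\|(P-\sigma^2)w_0\|_{-\gamma}\lesssim\sigma^{2-2\alpha}D,\qquad\|w_1\|_\gamma\lesssim\sigma^{4\gamma-2\alpha}D.
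$$
Apply the hypothesis to $w_0$. The conclusion follows from
$$
\|w\|_{-\mu}\le\|w_0\|_{-\mu}+\|w_1\|_\gamma,\qquad
\|Qw_0\|\le\|Qw\|+C\|w_1\|_\gamma,\qquad
\|w_0\|_{-\mu-N}\le\|w\|_{-\mu-N}.\quad∎
$$

To recover Theorem 3 of [KW], set $\sigma=\lambda^{1/\alpha}$ and $w=(1+P^\alpha)^{\mu/\alpha}u$. Then use that $(1+p^\alpha)^{1/\alpha}$ is comparable to $1+p$, and that
$$
4\gamma-2\alpha\le-2+2(2\gamma+1-\alpha)_+ .
$$
The right side is the exponent in [KW], so ours is strictly smaller when $\alpha>1+2\gamma$. The change of norms puts a constant in front of the observation term. That constant also appears in the proof in [KW], though it is omitted from the statement there. For $\alpha>1$ and positive $P$, a dilation result of this kind is due to Miller [Mi, Theorem 3.5].

## 4. Backward uniqueness

For $U=(u,v)\in\mathcal D$ we have $\operatorname{Re}\langle\mathcal AU,U\rangle=\operatorname{Re}\langle v,u\rangle-\|Qv\|^2\le\frac12\|U\|^2$. By Step 3 above and the Lumer–Phillips theorem, $\mathcal A$ generates a strongly continuous semigroup.

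Backward uniqueness for $\gamma<\frac14$ is due to Kleinhenz and Wang [KW0]. Their argument uses the Phragmén–Lindelöf criterion of Lasiecka, Renardy and Triggiani [LRT]. At $\gamma=\frac14$ the size of $Q$ matters.

**Theorem C.** *Consider the condition*
$$
\|Qu\|^2\le c\,\|u\|\,\|u\|_{1/2}+C_1\|u\|^2,\qquad u\in H_{1/2}.\tag{9}
$$

*(a) If (9) holds with $0\le c<2$, then $e^{T\mathcal A}$ is injective for every $T>0$.*

*(b) For every $\varepsilon>0$ there are a positive $P$ with compact resolvent and $Q\in\mathcal L(H_{1/4},Y)$ of norm less than $\sqrt2+\varepsilon$ such that (9) holds with $c=2$ and $C_1=0$, but $e^{\mathcal A}$ is not injective.*

Since $\|u\|_{1/4}^2\le\|u\|\|u\|_{1/2}$, part (a) covers $\|Q\|_{\mathcal L(H_{1/4},Y)}<\sqrt2$. It also covers every $Q$ with $\gamma<\frac14$ and every compact $Q:H_{1/4}\to Y$, because these satisfy $\|Qu\|\le\delta\|u\|_{1/4}+C_\delta\|u\|$ for all $\delta>0$. By part (b), the range $c<2$ is exact. For the operator norm, we do not decide the borderline value $\sqrt2$.

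### Proof of (a)

Suppose $e^{T\mathcal A}U_0=0$, where $U_0=(u_0,v_0)$, and write $e^{t\mathcal A}U_0=(u(t),v(t))$. For $\tau>0$, the vector $W=\int_0^Te^{\tau t}e^{t\mathcal A}U_0\,dt$ lies in $\mathcal D$ and satisfies $(\mathcal A+\tau)W=-U_0$. Its first component $w=w(\tau)=\int_0^Te^{\tau t}u(t)\,dt$ therefore solves
$$
(P-\tau B+\tau^2)w=v_0+(B-\tau)u_0 .
$$
Put $E^2=\|w\|_{1/2}^2+\tau^2\|w\|^2$. By (9), $\tau\|Qw\|^2\le\frac c2E^2+C_1\tau\|w\|^2$. Pairing the equation with $w$ gives, for $\tau\ge1$,
$$
\big(1-\tfrac c2\big)E^2-(1+C_1\tau)\|w\|^2\lesssim\|U_0\|\,E .
$$
For large $\tau$ the left side is $\gtrsim E^2$. Hence $w(\tau)$ stays bounded in $H$ as $\tau\to\infty$.

Fix $0<s<T$. Expanding the outer exponential,
$$
\int_0^T\Big(1-\exp\big(-e^{\tau(t-s)}\big)\Big)u(t)\,dt=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,e^{-j\tau s}\,w(j\tau).
$$
As $\tau\to\infty$, the right side is $O(e^{-\tau s})$, while the left side tends to $\int_s^Tu(t)\,dt$ by dominated convergence. So this integral vanishes for every $s$. Thus $u=0$ and $v=u'=0$ on $[0,T]$, and $U_0=0$. ∎

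The last paragraph is the classical proof, by Phragmén's discontinuous factor, of the theorem on bounded moments; see [Yo, §VI.5] and [MR]. That resolvent bounds on a single ray suffice for backward uniqueness was shown by Renardy [Re].

### Proof of (b)

Fix an integer $n\ge1$. On $H=Y=L^2(0,1)$ take
$$
P=-\partial_x^2+\frac{n(n-1)}{x^2},\qquad Qu=\sqrt{\frac{2n}{x}}\;u,
$$
where $P$ is defined by its quadratic form on the Sobolev space $W_0^{1,2}(0,1)$. Hardy's inequality $\|u/x\|\le2\|u'\|$ shows that this form is closed. Hence $H_{1/2}=W_0^{1,2}(0,1)$, and $P$ is positive with compact resolvent.

**The norm of $Q$.** Hardy's inequality also gives $(n-\frac12)\|u/x\|\le\|P^{1/2}u\|$. We use the Heinz inequality [He]: if $A_1,A_2\ge0$ are self-adjoint and $\|A_1u\|\le\|A_2u\|$ on $D(A_2)\subset D(A_1)$, then $\|A_1^{1/2}u\|\le\|A_2^{1/2}u\|$ on $D(A_2^{1/2})\subset D(A_1^{1/2})$. With $A_1=(n-\frac12)/x$ and $A_2=P^{1/2}$, it yields
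$$
\|Qu\|^2\le\frac{4n}{2n-1}\,\|P^{1/4}u\|^2\le\frac{4n}{2n-1}\,\|u\|_{1/4}^2 .
$$
So $Q\in\mathcal L(H_{1/4},Y)$ for every $n$, and its norm is less than $\sqrt2+\varepsilon$ for large $n$.

**Condition (9).** For $0\ne u\in C_c^\infty(0,1)$ and $\tau>0$, an integration by parts gives
$$
0\le\big\|u'+(\tau-\tfrac nx)u\big\|^2=\|P^{1/2}u\|^2-\tau\|Qu\|^2+\tau^2\|u\|^2 .
$$
Taking $\tau=\|P^{1/2}u\|/\|u\|$ gives $\|Qu\|^2\le2\|u\|\|P^{1/2}u\|$. This extends to $H_{1/2}$ by density.

**Extinction.** Take $0\ne\varphi\in C_c^\infty(0,1)$, extended by zero, and set
$$
u(t,x)=x^n\varphi(x+t),\qquad t\ge0,\quad 0\le x\le1 .
$$
This function is smooth and vanishes at $x=0$ and $x=1$. By the product rule,
$$
u_{xx}=\frac{n(n-1)}{x^2}\,u+\frac{2n}{x}\,u_t+u_{tt}.
$$
That is, $Pu+Bu_t=-u_{tt}\in H$. So $U=(u,u_t)$ takes values in $\mathcal D$ and is a classical solution of $U'=\mathcal AU$, whence $U(t)=e^{t\mathcal A}U(0)$. But $U(0)\ne0$ and $U(1)=0$. ∎

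### Relation to earlier work

The case $n=1$ already contradicts Theorem 1 of [KW]. It is the string with damping $2/x$, whose finite-time extinction was discovered by Castro and Cox [CC]; see also [FHS]. In [KW] this example is placed in $\mathcal L(H_\gamma,Y)$ for all $\gamma>\frac14$. The argument above shows that it also lies at the endpoint $\gamma=\frac14$. The cases $n>1$ serve to identify the constant $\sqrt2$. Matching a potential to the damping so that the equation factorises is a known device; see for example [GKW].

The error in [KW, §3.5] is a dropped factor. For $\lambda=h^{-1}(\delta-i)$ one has
$$
\operatorname{Im}\big\langle h^2(P-i\lambda B-\lambda^2)u,u\big\rangle=2\delta\|u\|^2-h\delta\|Qu\|^2 .
$$
The proof there has $2\|u\|^2$ in place of $2\delta\|u\|^2$, and its absorption argument for small $\delta$ depends on this.
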